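# Exact categories of bialgebras over a non-regular category: the Taylor criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsman proved that Barr-exactness lifts from an exact category to categories of Ulmer bialgebras over it. He also proved that, over a von Neumann regular ring, the models in cocommutative coalgebras of any theory containing the theory of groups form an exact category. We extend the lifting theorem to underlying categories that need not even be regular, and we turn the second theorem into a classification. The models of a finitary many-sorted theory in cocommutative coalgebras form an exact category if and only if they form a regular category, and this holds if and only if every sort has a Taylor term. The same classification holds in many symmetric tensor categories. We also prove that von Neumann regularity of the ring is necessary.

## 1. Introduction

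All coalgebras are coassociative, counital and cocommutative. Write $\mathrm{Coalg}(\mathcal V)$ for the category of coalgebras in a symmetric monoidal category $\mathcal V$. A *theory* $T$ is a finitary many-sorted equational theory, and $\mathrm{Coalg}(\mathcal V)^T$ is its category of models in coalgebras. A category is *exact* if it is exact in the sense of Barr, which includes having finite limits.

### Previous results

A *bialgebraic datum* $\mathbb B$ on a category $\mathcal C$ consists of functors $F,G\colon\mathcal C\to\mathcal D$ and $F',G'\colon\mathcal C\to\mathcal D'$, together with morphisms $\alpha,\beta\colon F'X\to G'X$ natural in the pair $(X,\,FX\to GX)$. The pairs with $\alpha=\beta$ form a category $\mathrm{Bialg}(\mathbb B)$, with a conservative forgetful functor $U$ to $\mathcal C$. Forsman's exactness theorems are as follows.

**(I)** [F1, Theorem 6.6(3)]. Suppose that $\mathcal C$ is exact and $\mathrm{Bialg}(\mathbb B)$ has a terminal object. Suppose that $F$ preserves coequalizers of kernel pairs, $F'$ sends regular epimorphisms to epimorphisms, $G$ preserves pullbacks, and $G'$ preserves the joint monicity of pullback projections. Then $\mathrm{Bialg}(\mathbb B)$ is exact.

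**(II)** [F1, Corollary 6.11]. Let $R$ be a commutative von Neumann regular ring, and let $T$ extend the theory of groups in each sort. Then $\mathrm{Coalg}(\mathcal V)^T$ is exact for $\mathcal V=\mathrm{Mod}_R$ and for $\mathcal V=\mathrm{Mod}_R^{\mathrm{op}}$.

The category of coalgebras is not regular, so (I) does not apply to it. Instead, (II) is deduced from the exactness of cocommutative Hopf algebras over a field, due to Gran, Sterck and Vercruysse [GSV], and from its analogue for affine group schemes [F2].

Semi-abelianness is also known for colour Hopf algebras [Sc], Hopf braces [GS] and $\Omega$-Hopf algebras [Be]. Sciandra and Zuo [SZ] prove exactness for cocommutative Hopf monoids in abelian symmetric monoidal categories, assuming faithful flatness and coflatness conditions. All these results on coalgebras require a group operation.

### New results

A parallel pair is *stably effective* if it is the kernel pair of a morphism all of whose pullbacks are regular epimorphisms. In an exact category every equivalence relation is stably effective, so the following theorem contains (I).

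**Theorem A.** Let $\mathbb B$ be a bialgebraic datum on a category $\mathcal C$ with pullbacks. Suppose that $\mathrm{Bialg}(\mathbb B)$ has a terminal object, $G$ preserves pullbacks, and $G'$ preserves the joint monicity of pullback projections. Suppose that for each equivalence relation $E\rightrightarrows X$ in $\mathrm{Bialg}(\mathbb B)$, the pair $UE\rightrightarrows UX$ is stably effective, $F$ preserves its coequalizer $q$, and $F'q$ is epic. Then $\mathrm{Bialg}(\mathbb B)$ is exact.

Theorem A is formal. The main work is to establish its hypothesis for coalgebras.

An *Olšák operation* on an object $X$ is a morphism $o\colon X^6\to X$ satisfying
$$o(x,x,x,x,x,x)=x,\qquad o(x,y,y,y,x,x)=o(y,x,y,x,y,x)=o(y,y,x,x,x,y). \tag{1}$$
A sort $s$ of $T$ is *Taylor* if its idempotent term operations $s^n\to s$ cannot be interpreted as projections of a two-element set in a way that preserves all identities between them [Ta]. Olšák [O, Theorem 1.1] proved that this is equivalent to the existence of a term $s^6\to s$ satisfying (1). Call $T$ *Taylor* if all its sorts are.

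For example, a Mal'tsev term $m$ gives $o=m(x_1,x_6,x_2)$, and a commutative idempotent binary term gives $o=x_1\cdot x_4$. So groups, loops, quasigroups, heaps, Heyting algebras, semilattices, lattices and convex spaces have Taylor theories. Monoids do not.

Section 3 defines *admissible* symmetric monoidal categories. They include:

- $\mathrm{Mod}_R$, for $R\neq0$ von Neumann regular;
- super vector spaces, chain complexes and representations of an affine group scheme, over a field;
- the ind-completion of any symmetric tensor category of moderate growth over an algebraically closed field, assumed Frobenius exact in positive characteristic.

**Theorem B.** Let $\mathcal V$ be admissible. Every equivalence relation in $\mathrm{Coalg}(\mathcal V)$ that is compatible with an Olšák operation is stably effective.

Consequently, the hypothesis "$\mathcal C$ is exact" in (I) may be replaced by the following: $\mathcal C$ is a power of $\mathrm{Coalg}(\mathcal V)$, and $UX$ carries an Olšák operation natural in $X$.

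**Theorem C.** Let $\mathcal V$ be admissible and let $T$ be any theory. The following are equivalent:

1. $\mathrm{Coalg}(\mathcal V)^T$ is exact;
2. $\mathrm{Coalg}(\mathcal V)^T$ is regular;
3. $T$ is Taylor.

Moreover, if $T$ is one-sorted and $\mathbf{Set}^T$ is semi-abelian, then $\mathrm{Coalg}(\mathcal V)^T$ is semi-abelian.

**Theorem D.** For a commutative ring $R\ne0$, the following are equivalent:

1. $R$ is von Neumann regular;
2. $\mathrm{Coalg}(\mathrm{Mod}_R)^T$ is exact for every Taylor theory $T$;
3. cocommutative Hopf $R$-algebras form an exact category;
4. affine group schemes over $R$ form an exact category;
5. commutative and cocommutative Hopf $R$-algebras form an abelian category.

No flatness over $R$ is imposed on the objects in Theorem D. The implications from (1) to (3), (4) and (5) follow from (II). What is added is (2) and the converses.

To my knowledge, Theorems B and C are new even for complex vector spaces. For instance, they show that cocommutative non-associative Hopf algebras (loops in coalgebras) form a semi-abelian category, while cocommutative bialgebras do not form a regular category. The proofs do not use the known case of Hopf algebras. The half of (II) concerning $\mathrm{Mod}_R^{\mathrm{op}}$ does not extend to Taylor theories; see Section 6.

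## 2. Proof of Theorem A

By [F1, Corollary 4.8], $U$ strictly creates the limits that $G$ preserves and whose joint monicity $G'$ preserves. Dually, it strictly creates the colimits that $F$ preserves and whose joint epicity $F'$ preserves.

Thus $U$ creates pullbacks, and $\mathrm{Bialg}(\mathbb B)$ has finite limits. Every equivalence relation $E\rightrightarrows X$ has a coequalizer $X\to X/E$, which $U$ preserves. The comparison from $E$ to the kernel pair of this coequalizer becomes invertible under $U$, so it is invertible. Hence equivalence relations are effective.

Let $f\colon X\to Y$ have kernel pair $E$. Then $f$ is a regular epimorphism if and only if $X/E\to Y$ is invertible. Applying $U$, this holds if and only if $Uf$ is a regular epimorphism. In that case $Uf$ is the coequalizer of the stably effective pair $UE\rightrightarrows UX$, so all its pullbacks are regular epimorphisms. The same criterion now shows that all pullbacks of $f$ are regular epimorphisms. ∎

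## 3. Coalgebras and their tangent cones

### Ground categories

A *ground category* is a nonzero Grothendieck abelian category $\mathcal V$ with a symmetric monoidal structure $(\otimes,\mathbf 1)$ that is exact and preserves direct sums in each variable. A coalgebra map is *injective* or *surjective* if it is monic or epic in $\mathcal V$.

We use the following standard facts about $\mathrm{Coalg}(\mathcal V)$. Colimits are computed in $\mathcal V$. The terminal object is $\mathbf 1$ and the product is $\otimes$. The pullback $X\times_YZ$ is the cotensor product $X\,\square_Y Z$, that is, the equalizer in $\mathcal V$ of the two coactions $X\otimes Z\rightrightarrows X\otimes Y\otimes Z$. It follows that:

- finite limits commute with filtered colimits;
- coproducts are disjoint and stable under pullback;
- finite products preserve colimits in each variable, and hence commute with reflexive coequalizers;
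- exact strong symmetric monoidal functors preserve finite limits and coequalizers of coalgebras.

A *point* of $X$ is a coalgebra map $a\colon\mathbf 1\to X$. Put $\bar X=\operatorname{coker}a$. Let $\delta_n\colon X\to\bar X^{\otimes n}$ be the iterated comultiplication followed by the projection, and put
$$F_nX=\ker\delta_{n+1},\qquad X_a=\bigcup_{n\geq 0}F_nX.$$
Since $\delta_2$ factors through $\delta_1$, the $F_nX$ increase with $n$. Under the decomposition $X=\mathbf 1\oplus\bar X$, the map $(\delta_{n+1}\otimes\mathrm{id})\Delta$ has components $\delta_{n+1}$ and $\delta_{n+2}$. By this and cocommutativity, $F_nX$ is a subcoalgebra.

Point-preserving coalgebra maps preserve these filtrations, and a subcoalgebra containing $a$ has the induced filtration. We call $X$ *connected* if $X=X_a$ for some point $a$.

**Definition.** A ground category $\mathcal W$ is *split* if:

- every monomorphism in $\mathcal W$ splits;
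- $k=\mathrm{End}(\mathbf 1)$ is a field;
- every coalgebra is the direct sum $X=\bigoplus_aX_a$ over its points.

A ground category is *admissible* if it has a jointly conservative family of exact strong symmetric monoidal functors to split ground categories.

Over an algebraically closed field, vector spaces, super vector spaces (in characteristic $\ne2$) and the ind-completion of the Verlinde category $\mathrm{Ver}_p$ are split. Indeed, in each of these semisimple categories, a coalgebra is the directed union of its subcoalgebras of finite length. Let $A$ be the algebra dual to such a subcoalgebra. Simple objects other than $\mathbf 1$ have vanishing high symmetric powers (see [EOV] for $\mathrm{Ver}_p$), so they generate a nilpotent ideal of $A$. The primitive idempotents of $\mathrm{Hom}(\mathbf 1,A)$ therefore decompose $A$ into factors with nilpotent augmentation ideals. Dualizing gives the required decomposition.

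If $R$ is von Neumann regular, all $R$-modules are flat and $R_{\mathfrak m}=R/\mathfrak m$ for every maximal ideal $\mathfrak m$. So the functors $-\otimes_R\overline{R/\mathfrak m}$ show that $\mathrm{Mod}_R$ is admissible. The second group of examples in the introduction is admissible by forgetting structure and extending scalars. The third is admissible because those tensor categories have fibre functors to super vector spaces [D] or to $\mathrm{Ver}_p$ [CEO].

**For the rest of this section we work in a split category $\mathcal W$.** A connected coalgebra then has exactly one point.

### Cones

A *cone* is an $\mathbb N$-graded coalgebra $A$ with $A_0=\mathbf 1$ such that the iterated comultiplications $A_n\to A_1^{\otimes n}$ are injective. These are the strictly graded coalgebras of [Sw]. The grading introduces no signs. Morphisms of cones are graded coalgebra maps, and the *linear part* of a morphism is its component of degree one.

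By the injectivity condition, a morphism of cones is determined by its linear part, and it is injective if its linear part is. For $\lambda\in k$, multiplication by $\lambda^n$ in degree $n$ defines an endomorphism $[\lambda]$ with linear part $\lambda$. Here $0^0=1$.

If $A$ and $B$ are cones, so is $A\otimes B$, because the composite
$$(A\otimes B)_n\longrightarrow(A_1\oplus B_1)^{\otimes n}\longrightarrow\bigoplus_{i+j=n}A_1^{\otimes i}\otimes B_1^{\otimes j}$$
is a direct sum of injections. A graded subcoalgebra of a cone containing the degree-zero part is also a cone. Hence cones have finite limits, computed as for coalgebras.

**Lemma 1.**

(a) The associated graded of $F_\bullet$ is a functor $\operatorname{gr}$ from connected coalgebras to cones. It preserves finite products and injections.

(b) Every monomorphism of $\mathrm{Coalg}(\mathcal W)$ is injective.

*Proof.* (a) Split the filtration in $\mathcal W$, writing $F_nX=\bigoplus_{i\le n}X^i$. Suppose $i,j\ge1$ and $i+j>n$. The map $(\delta_i\otimes\delta_j)\Delta=\delta_{i+j}$ kills $F_nX$, so
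$$\Delta(F_nX)\subseteq F_{i-1}X\otimes X+X\otimes F_{j-1}X.$$
Thus $\Delta(F_nX)$ has no component in $X^i\otimes X^j$. Since $F_nX$ is also a subcoalgebra, we get $\Delta(F_nX)\subseteq\sum_{i+j=n}F_iX\otimes F_jX$. So $\operatorname{gr}X$ is a graded coalgebra. The map $\operatorname{gr}_nX\to(\operatorname{gr}_1X)^{\otimes n}$ is induced by $\delta_n$, whose kernel is $F_{n-1}X$. Hence $\operatorname{gr}X$ is a cone.

Let $G_\bullet$ be the tensor product filtration on $X\otimes Y$. Its associated graded is the cone $\operatorname{gr}X\otimes\operatorname{gr}Y$. Therefore $G_m\cap\ker\delta_m=G_{m-1}$ for $m\geq1$. Induction on $m$ gives $G_m\cap F_n(X\otimes Y)=G_n$ for all $m>n$, so $G_n=F_n(X\otimes Y)$. This proves that $X\otimes Y$ is connected and that $\operatorname{gr}$ preserves products.

An injection of connected coalgebras is injective on $\operatorname{gr}_1$, and hence on $\operatorname{gr}$.

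(b) A monomorphism $f\colon Z\to X$ sends distinct points to distinct points, so we may assume that $Z$ and $X$ are connected. Identify $\operatorname{gr}_1Z$ with the object of primitives $F_1Z\cap\ker\varepsilon$, and let $K$ be the kernel of $f$ on it. The inclusion and the constant map $\mathbf 1\oplus K\to Z$ are coalgebra maps that agree after composing with $f$. Hence $K=0$. So $\operatorname{gr}f$ is injective, and therefore $f$ is injective. ∎

### An Olšák operation makes a cone a group

The next lemma is analogous to Taylor's theorem that topological algebras with a Taylor term have abelian fundamental groups [Ta]. Here, however, the group operation itself has to be constructed.

We use Edmonds' base packing theorem [E]: a finite matroid on a set $\Omega$ has two disjoint bases if and only if
$$|\Omega\setminus\Omega'|\ge2(\operatorname{rk}\Omega-\operatorname{rk}\Omega')\quad\text{for every }\Omega'\subseteq\Omega.$$

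**Lemma 2.** Let $A$ have an Olšák operation in the category of cones. Then there is a morphism of cones $+\colon A\times A\to A$ whose linear part is addition. It makes $A$ an abelian group object. Every morphism between two such cones is a group homomorphism.

*Proof.* Write the linear part of $o$ as $\sum_{i=1}^6r_ix_i$, with $r_i\in\mathrm{End}(A_1)$. The identities (1) give $\sum r_i=1$ and
$$r_1+r_5+r_6=r_2+r_4+r_6=r_3+r_4+r_5.$$
The last equations say that $r_1-r_4=r_2-r_5=r_3-r_6$.

Let $L$ be the four-dimensional $k$-vector space generated by $e_1,\dots,e_6$ with the relations $e_1-e_4=e_2-e_5=e_3-e_6$. Omitting the indices $\{1,2\}$, $\{3,4\}$ or $\{5,6\}$ leaves a basis. Each index belongs to exactly two of these three bases.

Consider the matroid on $\Omega=\{1,\dots,6\}^2$ defined by the vectors $e_i\otimes e_j\in L\otimes L$. It has rank $16$. Products of the three bases give nine bases, and each element of $\Omega$ belongs to exactly four of them. If $\Omega'$ has rank $\rho$, each of the nine bases has at least $16-\rho$ elements outside $\Omega'$. Hence
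$$4\,|\Omega\setminus\Omega'|\ge9(16-\rho).$$
By Edmonds' theorem there are disjoint bases $I,J\subseteq\Omega$.

The linear map $L\otimes L\to\mathrm{End}(A_1)$ given by $e_i\otimes e_j\mapsto r_ir_j$ is well defined, and its image contains $(\sum r_i)^2=1$. So there are scalars $\lambda_{ij}$ with
$$\sum_{(i,j)\in I}\lambda_{ij}r_ir_j=1=\sum_{(i,j)\in J}\lambda_{ij}r_ir_j.$$
Put $z_{ij}=[\lambda_{ij}]x$ for $(i,j)\in I$, put $z_{ij}=[\lambda_{ij}]y$ for $(i,j)\in J$, and put $z_{ij}=[0]x$ otherwise. The morphism
$$(x,y)\longmapsto o\big(o(z_{11},\dots,z_{16}),\ \dots,\ o(z_{61},\dots,z_{66})\big)$$
has linear part $x+y$.

Take the point of $A$ as zero and $[-1]$ as inverse. The abelian group axioms and the homomorphism property are equations between morphisms of cones. They hold on linear parts, and hence they hold. ∎

## 4. Proof of Theorem B

Until the last step we continue to work in a split category $\mathcal W$.

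### Covers

Call a coalgebra map $f\colon Z\to X$ a *cover* if it has a section $s$ as a map of $X$-comodules. Covers are surjective, and they are stable under composition and pullback. If a composite $fg$ is a cover, so is $f$.

Every cover is a regular epimorphism. Indeed, $t=(\mathrm{id}\otimes sf)\Delta\colon Z\to Z\,\square_XZ$ satisfies $p_1t=\mathrm{id}$ and $p_2t=sf$. So $Z\times_XZ\rightrightarrows Z\to X$ is a split coequalizer in $\mathcal W$.

For morphisms $g,h$ of $\mathcal W$ whose common domain is a coalgebra, write $\langle g,h\rangle=(g\otimes h)\Delta$.

Let $Z$ be connected and let $N\to\operatorname{gr}Z$ be an injection of cones. Filter $N$ by degree. A *projection onto $N$* is a filtered morphism $\sigma\colon Z\to N$ in $\mathcal W$ such that $\varepsilon\sigma=\varepsilon$ and $\operatorname{gr}\sigma$ restricts to the identity on $N$. It need not be a coalgebra map. Projections exist: split the filtration of $\ker\varepsilon$ to identify $Z$ with $\operatorname{gr}Z$ in $\mathcal W$, and then retract onto $N$ degree by degree.

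**Lemma 3.** Let $f\colon Z\to X$ be a map of connected coalgebras, each having an Olšák operation. Suppose that $\operatorname{gr}f$ has a section in the category of cones. Let $N\subseteq\operatorname{gr}Z$ be the kernel of the group homomorphism $\operatorname{gr}f$, and let $\sigma$ be a projection onto $N$. Then
$$\theta=\langle f,\sigma\rangle\colon Z\longrightarrow X\otimes N$$
is an isomorphism of $X$-comodules. In particular, $f$ is a cover.

*Proof.* Let $s$ be the section. By Lemmas 1 and 2, the map
$$m\colon\operatorname{gr}X\times N\to\operatorname{gr}Z,\qquad (x,n)\mapsto s(x)+n,$$
is an isomorphism of cones over $\operatorname{gr}X$. Put $\psi=(\operatorname{gr}\sigma)m$. Then
$$(\operatorname{gr}\theta)\,m=(\mathrm{id}\otimes\psi)(\Delta\otimes\mathrm{id}_N).$$
The restriction of $\psi$ to $\operatorname{gr}_0X\otimes N=N$ is the identity. So on $\operatorname{gr}_iX\otimes N$, the displayed map is the identity plus a map into $\operatorname{gr}_{<i}X\otimes N$. It is therefore invertible.

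Thus $\operatorname{gr}\theta$ is invertible. The filtrations are exhaustive and start in degree zero, so $\theta$ is invertible. It is $X$-colinear by construction. Finally, $f=(\mathrm{id}\otimes\varepsilon)\theta$, so the point of $N$ gives a comodule section of $f$. ∎

### The connected case

The next proof adapts Gabriel's argument for quotients by flat equivalence relations [SGA3, Exposés V and VII$_B$]. Lemma 3 supplies the flatness.

**Lemma 4.** Let $X$ be connected, and let $p_1,p_2\colon E\rightrightarrows X$ be an equivalence relation compatible with an Olšák operation on $X$. Then its coequalizer $q\colon X\to Y$ is a cover with kernel pair $E$.

*Proof.* By Lemma 1, $E$ is a connected subcoalgebra of $X\times X$, and $\operatorname{gr}E$ injects into $\operatorname{gr}X\times\operatorname{gr}X$. The diagonal gives a section of $\operatorname{gr}p_1$. Let $N$ be the kernel of $\operatorname{gr}p_1$. Then $\operatorname{gr}p_2$ restricts to an injection $N\to\operatorname{gr}X$.

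Choose a projection $\tau\colon X\to N$. Then $\tau p_2\colon E\to N$ is also a projection. By Lemma 3,
$$\theta=\langle p_1,\tau p_2\rangle\colon E\longrightarrow X\otimes N$$
is an isomorphism of $X$-comodules, where $X$ coacts on $E$ through $p_1$.

Let $E_2=E\times_XE\subseteq X^3$ be the coalgebra of related triples, with projections $p_{ij}\colon E_2\to E$ and last coordinate $p_3\colon E_2\to X$. Cotensoring $\theta$ with $p_2\colon E\to X$ gives an isomorphism
$$\theta_2=\langle p_{12},\tau p_3\rangle\colon E_2\longrightarrow E\otimes N.$$
It satisfies
$$\theta p_{13}=(p_1\otimes\mathrm{id})\theta_2,\qquad\theta p_{23}=(p_2\otimes\mathrm{id})\theta_2.$$

The coequalizer of $p_{13}$ and $p_{23}$ is $p_2\colon E\to X$. It is split by $z\mapsto(z,z)$ and $(x,z)\mapsto(x,z,z)$. The coequalizer of $p_1\otimes\mathrm{id}$ and $p_2\otimes\mathrm{id}$ is $q\otimes\mathrm{id}$. So $\theta$ induces an isomorphism between these coequalizers in $\mathcal W$. This isomorphism is
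$$\varphi=\langle q,\tau\rangle\colon X\longrightarrow Y\otimes N,$$
because $\varphi p_2=(q\otimes\mathrm{id})\theta$. It is $Y$-colinear and $q=(\mathrm{id}\otimes\varepsilon)\varphi$, so $q$ is a cover.

Cotensoring $\varphi$ with $X$ over $Y$ gives an isomorphism $\langle p_1,\tau p_2\rangle\colon X\times_YX\to X\otimes N$. Its composite with $E\to X\times_YX$ is the isomorphism $\theta$. Hence $E=X\times_YX$. ∎

### The general case in a split category

Let $E$ be an equivalence relation on an arbitrary coalgebra $X$, compatible with an Olšák operation $o$. By Lemma 1(b), $E$ is a subcoalgebra of $X\times X$. It induces an equivalence relation $\sim$ on the points of $X$, and
$$E=\bigoplus_{a\sim b}E_{ab},\qquad E_{ab}=E\cap(X_a\times X_b).$$
Each $E_{ab}$ in this sum is connected. Since products of connected coalgebras are connected and $o$ is idempotent, $o$ restricts to each $X_a$ and each $E_{ab}$. Lemma 4 gives covers $q_a\colon X_a\to Y_a$ with kernel pairs $E_{aa}$.

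Write $a\preceq b$ if $a\sim b$ and $p_1\colon E_{ab}\to X_a$ is a cover. This relation is reflexive. It is also transitive: if $a\preceq b\preceq c$, then $E_{ab}\times_{X_b}E_{bc}\to X_a$ is a cover that factors through $E_{ac}$.

**Step 1: each $\sim$-class is directed under $\preceq$.** Let $a\sim b$, and put
$$c=o(a,b,b,b,a,a)=o(b,a,b,a,b,a)=o(b,b,a,a,a,b).$$
Then $c\sim o(a,\dots,a)=a$. For each position $i$, one of these three tuples, say $u$, has $u_i=a$. Define a coalgebra map $h_i\colon X_a\to E$ by
$$h_i(x)=o\big((a,u_1),\dots,(a,u_{i-1}),\,(x,x),\,(a,u_{i+1}),\dots,(a,u_6)\big).$$
It sends $a$ to $(a,c)$, so it lands in $E_{ac}$.

We have $p_1h_i(x)=o(a,\dots,x,\dots,a)$, with $x$ in position $i$. By idempotence, the linear parts of the six maps $\operatorname{gr}(p_1h_i)$ sum to the identity. Hence $\sum_i\operatorname{gr}h_i$, formed in the group $\operatorname{gr}E_{ac}$, is a section of $\operatorname{gr}p_1$. Lemma 3 gives $a\preceq c$.

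In each position, one of the three tuples also has the entry $b$. The same argument therefore gives $b\preceq c$.

**Step 2: the $Y_a$ form a directed system.** Let $a\preceq b$. Then $q_ap_1\colon E_{ab}\to Y_a$ is a cover. By symmetry and transitivity of $E$, the map $q_bp_2$ coequalizes its kernel pair. So there is a unique $j_{ab}\colon Y_a\to Y_b$ with
$$j_{ab}q_ap_1=q_bp_2\quad\text{on }E_{ab}.$$
Clearly $j_{aa}=\mathrm{id}$. For $a\preceq b\preceq c$, the equation $j_{bc}j_{ab}=j_{ac}$ holds because it holds after composing with the cover $E_{ab}\times_{X_b}E_{bc}\to Y_a$.

We claim that, whenever $a,b\preceq c$,
$$E_{ab}=X_a\times_{Y_c}X_b. \tag{2}$$
Take coalgebra maps $x\colon Z\to X_a$ and $y\colon Z\to X_b$, and write $xEy$ if $(x,y)$ factors through $E$. After replacing $Z$ by a cover of $Z$, there are $x',y'\colon Z\to X_c$ with $xEx'$ and $yEy'$. Then
$$xEy\iff x'Ey'\iff q_cx'=q_cy'\iff j_{ac}q_ax=j_{bc}q_by.$$
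Passing to a cover changes neither the first nor the last condition, since covers are surjective. This proves (2).

**Step 3: gluing.** Put $X^{\preceq c}=\bigoplus_{a\preceq c}X_a$. The maps $j_{ac}q_a$ define a map $X^{\preceq c}\to Y_c$. It is a cover, because its restriction to $X_c$ is one. By (2), its kernel pair is the restriction of $E$.

For a $\sim$-class $\kappa$, take the directed colimit over $c\in\kappa$. This gives
$$q_\kappa\colon\bigoplus_{a\in\kappa}X_a\longrightarrow Y_\kappa=\operatorname*{colim}_{c\in\kappa}Y_c,$$
whose kernel pair is again the restriction of $E$. The pullback of $q_\kappa$ along any $Y'\to Y_\kappa$ is the directed colimit of the covers
$$X^{\preceq c}\times_{Y_\kappa}Y'\longrightarrow Y_c\times_{Y_\kappa}Y'.$$
Each of these is the coequalizer of its kernel pair, and so is their directed colimit.

Since coproducts are disjoint and stable under pullback, $\bigoplus_\kappa q_\kappa$ has kernel pair $E$ and all its pullbacks are regular epimorphisms. Thus $E$ is stably effective.

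### Admissible categories

Now let $\mathcal V$ be admissible, let $E\rightrightarrows X$ be as in Theorem B, and let $q\colon X\to Y$ be its coequalizer. For any pullback $X'\to Y'$ of $q$, consider the comparison maps
$$E\to X\times_YX,\qquad\operatorname{coeq}(X'\times_{Y'}X'\rightrightarrows X')\to Y'.$$
Each of the given functors to a split category preserves finite limits and coequalizers of coalgebras. By the split case, each makes both comparison maps invertible. Joint conservativity shows that the maps are invertible, so $E$ is stably effective.

In the last assertion of Theorem B, the functor $U$ preserves pullbacks and has a finitely complete domain, so it preserves equivalence relations. Their images are compatible with the natural Olšák operation, and hence are stably effective. Theorem A now applies. ∎

## 5. Proof of Theorem C

Let $S$ be the set of sorts. We have $\mathrm{Coalg}(\mathcal V)^T=\mathrm{Bialg}(\mathbb B)$ for a datum on $\mathrm{Coalg}(\mathcal V)^S$ in which $G,G'$ are families of projections and $F,F'$ are families of finite products of projections. The functors $F,F'$ preserve reflexive coequalizers. So finite limits and reflexive coequalizers of models are computed sortwise. In particular, regular epimorphisms of models are surjective in every sort.

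**(3)⇒(1)** follows from Olšák's theorem and Theorem B. **(1)⇒(2)** holds by definition.

**(2)⇒(3).** We first exhibit a failure of regularity in coalgebras, and then transport it to the models of any non-Taylor theory.

Let $C=\mathbf 1^{\oplus4}$, with summands labelled $c_0,\dots,c_3$. Give it the comultiplication $\Delta c_n=\sum_{i+j=n}c_i\otimes c_j$ and the counit $c_0^*$, where $c_i^*$ denotes a coordinate projection. The quotient
$$q\colon C\to D=C/\operatorname{span}(c_1)$$
is a regular epimorphism: it is the coequalizer of the inclusion and the constant map $\operatorname{span}(c_0,c_1)\rightrightarrows C$. In $D$, the summand $c_3$ is primitive, so $D'=\operatorname{span}(c_0,c_3)$ is a subcoalgebra.

Suppose that $g\colon Z\to C$ is a coalgebra map and that $qg$ lands in $D'$. Then $c_2^*g=0$, so $(\mathrm{id}\otimes c_2^*)\Delta g=0$. The map $(\mathrm{id}\otimes c_2^*)\Delta$ kills $c_0,c_1$ and sends $c_2,c_3$ to $c_0,c_1$. Hence $g$ lands in $\operatorname{span}(c_0,c_1)$, and $qg$ lands in $\operatorname{span}(c_0)$. Therefore
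$$C\times_DD'\longrightarrow D'\quad\text{is not surjective.} \tag{3}$$

For a functor $P\colon\mathbf{FinSet}\to\mathbf{Set}$ and a coalgebra $Z$, put
$$P[Z]=\int^{n}P(n)\cdot Z^{\otimes n}.$$
This construction preserves colimits in $P$ and reflexive coequalizers in $Z$. It also preserves finite products in $P$. For representables this follows from $\mathbf{FinSet}(n,-)[Z]=Z^{\otimes n}$. The general case follows because products distribute over colimits on both sides.

Suppose that a sort $s$ is not Taylor. Let $\Phi(n)$ be the free $T$-model in sets on $n$ generators of sort $s$. Then $\Phi$ is a $T$-model in $[\mathbf{FinSet},\mathbf{Set}]$, so $\Phi[Z]$ is a $T$-model in coalgebras. Since $q$ is the coequalizer of its kernel pair, $\Phi[q]$ is a regular epimorphism of models.

Let $I(n)\subseteq\Phi(n)_s$ be the inverse image of the generator under $\Phi(n)_s\to\Phi(1)_s$, and let $I'(n)$ be its complement. Both are subfunctors, so $\Phi_s=I\sqcup I'$. The set $I(0)$ is empty, since otherwise $s$ would satisfy $x=y$ and be Taylor. For $n\ge1$, the set $I(n)$ consists of the idempotent $n$-ary term operations.

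As $s$ is not Taylor, these operations can be interpreted as projections, preserving all identities. This interpretation is a natural map $I(n)\to n$ that retracts the inclusion of the generators $n\to I(n)$. Consequently,
$$\Phi[Z]_s=I[Z]\oplus I'[Z],$$
and $Z$ is a retract of the coalgebra $I[Z]$, naturally in $Z$.

If $\mathrm{Coalg}(\mathcal V)^T$ were regular, the pullback of $\Phi[q]$ along $\Phi[D']\to\Phi[D]$ would be surjective in sort $s$. Its direct summand
$$I[C]\times_{I[D]}I[D']\longrightarrow I[D']$$
would be surjective. So would its retract $C\times_DD'\to D'$, contradicting (3). This proves the equivalence.

**The semi-abelian case.** Let $T$ be one-sorted with $\mathbf{Set}^T$ semi-abelian. Then $T$ has a Mal'tsev term and a unique constant [BB]. So $\mathrm{Coalg}(\mathcal V)^T$ is exact and has the zero object $\mathbf 1$.

The functors $\mathrm{Hom}(Z,-)\colon\mathrm{Coalg}(\mathcal V)^T\to\mathbf{Set}^T$, for $Z$ a coalgebra, preserve finite limits and are jointly conservative. So the split short five lemma holds in $\mathrm{Coalg}(\mathcal V)^T$.

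Finally, $\Phi[Z]$ is the free model on $Z$: evaluating terms extends a coalgebra map $Z\to UX$ uniquely to a homomorphism $\Phi[Z]\to X$. Since $U$ creates reflexive coequalizers, it is monadic. A category with reflexive coequalizers that is monadic over a cocomplete category is cocomplete [L]. In particular binary coproducts exist, and $\mathrm{Coalg}(\mathcal V)^T$ is semi-abelian. ∎

## 6. Proof of Theorem D

Theorem C gives (1)⇒(2). The implication (2)⇒(3) is the case of groups, and (1)⇒(4) is Forsman's result (II).

Let $\mathcal H$ be the category in (5). By the Eckmann–Hilton argument, $\mathcal H$ is the category of abelian group objects in cocommutative Hopf algebras, and $\mathcal H^{\mathrm{op}}$ is the category of abelian group objects in affine group schemes. Abelian group objects in an exact category form an abelian category [Ba]. Hence each of (3) and (4) implies (5).

It remains to prove (5)⇒(1). Let $H$ be the group algebra over $R$ of the two-element group $\{1,g\}$, and put $d=g-1$. Then
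$$H=R1\oplus Rd,\qquad gd=-d,\qquad\Delta d=d\otimes1+1\otimes d+d\otimes d.$$
For each ideal $I$ of $R$, the submodule $Id$ is a Hopf ideal. Let $q_I\colon H\to H/Id$ be the quotient.

Fix $I$, and let $\iota\colon K\to H$ be the kernel of $q_I$ in $\mathcal H$. Write
$$\iota(x)=\varepsilon(x)1+\lambda(x)d,$$
where $\lambda\colon K\to R$ is linear, and let $J=\lambda(K)$. This is an ideal. Since $q_I\iota$ is the zero morphism of $\mathcal H$, we have $J\subseteq I$. Comparing the coefficients of $d\otimes d$ in $\Delta\iota=(\iota\otimes\iota)\Delta$ gives
$$\lambda(x)=\sum\lambda(x_{(1)})\lambda(x_{(2)}).$$
Hence $J=J^2$.

Since $\mathcal H$ is abelian, the epimorphism $q_I$ is the cokernel of $\iota$. The composite $q_J\iota$ is also the zero morphism, so $q_J$ factors through $q_I$. This gives $I\subseteq J$, and therefore $I=J=I^2$.

Taking $I=rR$ gives $r\in r^2R$ for every $r\in R$. Thus $R$ is von Neumann regular. ∎

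**Remark.** Theorem C fails for $\mathcal V=\mathrm{Vect}_k^{\mathrm{op}}$, that is, for models in affine schemes. Order the Cantor set $K=\{0,1\}^{\mathbb N}$ lexicographically, so that it is a topological semilattice under minimum. Binary expansion $K\to[0,1]$ is a monotone quotient map, and its kernel pair $E$ is a closed congruence.

Taking spectra of rings of locally constant $k$-valued functions preserves finite limits of profinite sets. So $E$ becomes a congruence on a semilattice in affine schemes. Every $E$-invariant locally constant function descends to $[0,1]$, and is therefore constant. A map from $K$ to an affine scheme that coequalizes $E$ thus has kernel pair $K\times K\ne E$. So $E$ is not effective, although the theory of semilattices is Taylor.

## References

- [Ba] M. Barr, *Exact categories*, in Lecture Notes in Math. 236, Springer, 1971.
- [BB] F. Borceux, D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
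- [Be] M. Bevilacqua, *Coalgebraic models of Ω-groups*, arXiv:2510.22653.
- [CEO] K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. 197 (2023).
- [D] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).
- [E] J. Edmonds, *Lehman's switching game and a theorem of Tutte and Nash-Williams*, J. Res. Nat. Bur. Standards 69B (1965).
- [EOV] P. Etingof, V. Ostrik, S. Venkatesh, *Computations in symmetric fusion categories in characteristic p*, Int. Math. Res. Not. (2017).
- [F1] D. Forsman, *A syntactic approach to Ulmer's bialgebras*, arXiv:2607.19587, version dated 24 November 2026.
- [F2] D. Forsman, *On the semi-abelianness of affine group schemes*, arXiv:2602.21060.
- [GS] M. Gran, A. Sciandra, *Hopf braces and semi-abelian categories*, arXiv:2411.19238.
- [GSV] M. Gran, F. Sterck, J. Vercruysse, *A semi-abelian extension of a theorem by Takeuchi*, J. Pure Appl. Algebra 223 (2019), 4171–4190.
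- [L] F. E. J. Linton, *Coequalizers in categories of algebras*, in Lecture Notes in Math. 80, Springer, 1969.
- [O] M. Olšák, *The weakest nontrivial idempotent equations*, Bull. Lond. Math. Soc. 49 (2017); arXiv:1609.00531.
- [Sc] A. Sciandra, *Semi-abelian condition for color Hopf algebras*, J. Pure Appl. Algebra 228 (2024).
- [SGA3] M. Demazure, A. Grothendieck et al., *Schémas en groupes I*, Lecture Notes in Math. 151, Springer, 1970.
- [Sw] M. Sweedler, *Hopf Algebras*, Benjamin, 1969.
- [SZ] A. Sciandra, Z. Zuo, *On the semi-abelianness of cocommutative Hopf monoids*, arXiv:2603.22200.
- [Ta] W. Taylor, *Varieties obeying homotopy laws*, Canad. J. Math. 29 (1977).
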